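\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\la}{\triangleright}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\tone}[1]{{#1}{}^{\langle1\rangle}}
\newcommand{\ttwo}[1]{{#1}{}^{\langle2\rangle}}

\begin{document}

\title{A Short Construction of the Ehresmann Hopf Algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Schauenburg that a faithfully
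flat Galois extension $N\subseteq P$ over a $B$-Hopf algebroid $\cL$ can be
completed to a biGalois extension in an essentially unique way. The second Hopf
algebroid is the space of coinvariants of $P\ot_BP$. We show directly that
$P\ot_BP$ is induced from this space, both as a left and as a right $P$-module,
and then read off all the structure from Sweedler's canonical coring.

The proof starts from the definitions. It uses no theory of reverse comodules,
no structure theorem for Hopf modules and no identities for translation maps.
It also needs fewer hypotheses: $\cL$ need not be flat over its base, and the
coinvariants form a Hopf algebroid as soon as $P$ is faithfully flat over $N$ on
the left.
\end{abstract}

\maketitle

\section{Introduction}

A principal bundle for a groupoid is at the same time a principal bundle for a
second groupoid, its Ehresmann or gauge groupoid. In noncommutative algebra,
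groupoids are replaced by Hopf algebroids and principal bundles by Galois
extensions. By a Hopf algebroid we mean a left bialgebroid such that both it and
its coopposite are Hopf in the sense of \cite{Sch00}. No antipode is assumed.

For Galois extensions over an ordinary Hopf algebra, the counterpart of the gauge
groupoid was found by Schauenburg \cite{Sch96,Sch98}, and its Hopf property over
a noncommutative base was studied by Han and Majid \cite{HM}. Han and Schauenburg
\cite[Theorems 4.4 and 4.11]{HS25} treat a left Galois extension $N\subseteq P$
over a Hopf algebroid $\cL$ with base $B$. Under faithful flatness conditions,
they show that $R(P,\cL)={}^{\co\cL}(P\ot_BP)$ is a Hopf algebroid over the
opposite of $N$, that it coacts universally on $P$, and that it is the only Hopf
algebroid making $P$ a biGalois extension. This is the central theorem of their
biGalois theory, and it is the one we prove here.

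The proof in \cite{HS25} comes at the end of a long preparation. Chemla's results
\cite{C20}, which go back to \cite{CGK}, are used to turn left comodules into
right comodules. A list of identities for the translation map then shows that the
opposite algebra of $P$ is again Galois. Schneider's structure theorem for Hopf
modules \cite{Schn} is extended to bialgebroids and applied to both algebras.
This yields an adjunction, whose universal property defines the comultiplication.
An earlier approach, due to Hobst \cite{Hobst} and to B\"ohm and Brzezi\'nski
\cite{BB}, passes through noncommutative torsors. It produces a right bialgebroid,
and it assumes faithful flatness of $P$ over both $N$ and $B$. For cleft
extensions, explicit formulas that avoid flatness are given in \cite{HS26}.

Our argument rests on the bijectivity of the two multiplication maps
\[
 E\ot_NP\xrightarrow{\ g\ }P\ot_BP\xleftarrow{\ f\ }P\ot_NE,
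 \qquad E={}^{\co\cL}(P\ot_BP).
\]
In \cite{HS25} these come from the two structure theorems, and each needs faithful
flatness over $N$ on its own side. We obtain $g$ as the coinvariant part of a
single explicit bijection, and we observe that the same bijection turns $f\ot_NP$
into $P\ot_Ng$. So $f$ needs neither a structure theorem nor a further hypothesis.
After this, the comultiplication is $p\ot q\mapsto p\ot1\ot q$, the coaction is
$p\mapsto p\ot1$, the new Galois map is $g^{-1}$, and the two Hopf conditions
reduce to the bijectivity of $f\ot_BP$ and $P\ot_Bg$. Translation maps appear
only in order to recover the formulas of \cite{HS25}.

Several of the ingredients are known. The action of $E$ on coinvariants is taken
from \cite{Sch98,HS25}. Obtaining a bialgebroid of $B$-central tensors from
Sweedler's coring \cite{Sw} is an idea from the depth two theory of Kadison and
Szlach\'anyi \cite{KS}. The argument for $g$ is modelled on a lemma of Ulbrich
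\cite[Lemma 1.3]{U87}, see also \cite[Lemma 3.29]{HS25}. Testing a Hopf condition
after tensoring with a Galois extension is a device of Takeuchi, recorded in
\cite[Appendix]{Sch03}. Finally, the relations between the coaction and the maps
$f,g$ are noted in the proof of \cite[Theorem 4.4]{HS25}. Here one of them serves
as the definition of the coaction.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:galois} recalls Galois
extensions and proves two short lemmas about them. Section~\ref{sec:bigalois}
treats the maps $f$ and $g$, constructs the Ehresmann Hopf algebroid, and deduces
the statement on biGalois extensions. The applications made in \cite{HS25}, to the
groupoid of biGalois extensions, to Hopf bimodules and to cocycle twists, are not
revisited.

\section{Preliminaries}\label{sec:prelim}

Algebras are unital algebras over a field $k$. We write $\ol B$ for the opposite
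of an algebra $B$. A $B$-ring is an algebra $Q$ with an algebra map $B\to Q$.
Summation signs are omitted, so that $p\ot q$ may stand for a finite sum of simple
tensors. From descent theory we need only the following classical fact.

\begin{lem}\label{lem:descent}
Let $P$ be an $A$-ring that is faithfully flat as a left $A$-module, and let $V$
be a right $A$-module. Then $v\mapsto v\ot1$ is a bijection from $V$ onto the set
of those $v\ot p\in V\ot_AP$ for which $v\ot p\ot1=v\ot1\ot p$ in $V\ot_AP\ot_AP$.
\end{lem}

\begin{proof}
We may check this after applying $-\ot_AP$. The map $v\ot r\mapsto v\ot1\ot r$ is
split by multiplication. If $v\ot p\ot1\ot r=v\ot1\ot p\ot r$, then multiplying
the last two factors gives $v\ot p\ot r=v\ot1\ot pr$.
\end{proof}

\subsection{Hopf algebroids}

Let $\cL$ be an algebra with an algebra map $s\colon B\to\cL$ and an anti-algebra
map $t\colon B\to\cL$ whose images commute. The symbol $\ot_B$ next to $\cL$ will
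\emph{always} refer to the bimodule structure
\begin{equation}\label{eq:bimod}
 b\cdot X\cdot b'=s(b)t(b')X .
\end{equation}
Thus our $\cL\ot_BW$ is the space $\cL\diamond_BW$ of \cite{HS25}. For a left
$B$-module $W$ and a right $B$-module $V$, we write $\cL\ot_sW$ and $\cL\ot_tV$
for the tensor products with the relations
\[
 Xs(b)\ot w=X\ot bw\qquad\text{and}\qquad Xt(b)\ot v=X\ot vb,
\]
respectively. Both are $B$-bimodules by \eqref{eq:bimod} on the first factor. For
a $B$-ring $Q$, the Takeuchi product
\[
 \cL\times_BQ=\{X\ot q\in\cL\ot_BQ\mid Xt(b)\ot q=X\ot qb\text{ for all }b\in B\}
\]
is an algebra under factorwise multiplication, and $\cL\ot_BQ$ is a left module
over it in the same way. For $Q=\cL$ we use the $B$-ring structure $s$, so that
the condition reads $Xt(b)\ot Y=X\ot Ys(b)$.

\begin{defi}
We call $\cL$ a (left) $B$-bialgebroid if the bimodule \eqref{eq:bimod} is a
$B$-coring whose comultiplication $\Delta(X)=X_{(1)}\ot X_{(2)}$ is an algebra map
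into $\cL\times_B\cL$, and whose counit satisfies
\[
 \varepsilon(1)=1,\qquad
 \varepsilon(XY)=\varepsilon\bigl(Xs(\varepsilon(Y))\bigr)
 =\varepsilon\bigl(Xt(\varepsilon(Y))\bigr).
\]
Consider the right $B$-linear maps
\begin{align*}
 \lambda&\colon\cL\ot_t\cL\to\cL\ot_B\cL,& X\ot Y&\mapsto X_{(1)}\ot X_{(2)}Y,\\
 \mu&\colon\cL\ot_s\cL\to\cL\ot_B\cL,& X\ot Y&\mapsto X_{(1)}Y\ot X_{(2)}.
\end{align*}
A bialgebroid is an anti-left Hopf algebroid if $\mu$ is bijective, and a Hopf
algebroid if both $\lambda$ and $\mu$ are bijective.
\end{defi}

Exchanging $s$ with $t$ and flipping $\Delta$ gives the $\ol B$-bialgebroid
$\cL^\cop$. This exchanges $\lambda$ with $\mu$, so it preserves Hopf algebroids.

\section{Hopf Galois extensions}\label{sec:galois}

Throughout this section $\cL$ is a $B$-bialgebroid. The notions are those of
\cite[Section 3]{HS25}.

\subsection{Comodules and regularity}

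A left $\cL$-comodule is a $B$-bimodule $M$ with a left coaction
$\delta(m)=m_{(-1)}\ot m_{(0)}\in\cL\ot_BM$ of the coring $\cL$ such that
\begin{equation}\label{eq:comod}
 \delta(mb)=m_{(-1)}s(b)\ot m_{(0)},\qquad
 m_{(-1)}t(b)\ot m_{(0)}=m_{(-1)}\ot m_{(0)}b .
\end{equation}
Its space of coinvariants is ${}^{\co\cL}M=\{m\mid\delta(m)=1\ot m\}$. A coinvariant
element $m$ commutes with $B$, because $\delta(bm)=s(b)\ot m=\delta(mb)$. A tensor
product of comodules over $B$ carries the codiagonal coaction
$m\ot m'\mapsto m_{(-1)}m'_{(-1)}\ot m_{(0)}\ot m'_{(0)}$.

A left comodule algebra is a $B$-ring $P$ with a left coaction of the coring $\cL$
that is an algebra map $P\to\cL\times_BP$. The conditions \eqref{eq:comod} then
hold automatically.

\begin{defi}
A left comodule $M$ is regular if the $B$-bimodule map
\[
 \phi\colon M\ot_B\cL\to\cL\ot_BM,\qquad m\ot X\mapsto m_{(-1)}X\ot m_{(0)},
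\]
is bijective. In this case $m\mapsto m_{[0]}\ot m_{[1]}:=\phi^{-1}(1\ot m)$ is
called the reverse of the coaction.
\end{defi}

\subsection{Galois extensions}

\begin{defi}
Let $P$ be a left $\cL$-comodule algebra and $N={}^{\co\cL}P$. We call
$N\subseteq P$ a left $\cL$-Galois extension if
\[
 \can\colon P\ot_NP\to\cL\ot_BP,\qquad p\ot q\mapsto p_{(-1)}\ot p_{(0)}q,
\]
is bijective. Its translation map is
$X\mapsto\tone{X}\ot\ttwo{X}:=\can^{-1}(X\ot1)$. The extension is left (right)
faithfully flat if $P$ is faithfully flat as a left (right) $N$-module.
\end{defi}

Since $N$ commutes with $B$, the space $V\ot_NP$ is a left $\cL$-comodule for every
right $N$-module $V$, with the $B$-actions and the coaction taken on the factor
$P$. In the same way $B$ acts on $P\ot_NW$ through $P$, and $N$ acts on
$P\ot_B\cL$ and $\cL\ot_BP$ through $P$.

\begin{rem}\label{rem:cop}
Let $\cH$ be an $\ol N$-bialgebroid. A right $\cH$-comodule algebra $P$ is a left
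$\cH^\cop$-comodule algebra, written with the factors of $\cH^\cop\ot_NP$ in the
opposite order. The flipped space is denoted by $P\diamond_{\ol N}\cH$ and the
coaction by $p\mapsto p_{(0)}\ot p_{(1)}$. Regularity and the reverse coaction are
carried over by the same flip. An \emph{anti-right} $\cH$-Galois extension is a left
$\cH^\cop$-Galois extension.

A left $\cL$-comodule algebra $P$ with coinvariants $N$ is an
\emph{$\cL$-$\cH$-bicomodule algebra} if the $N$-ring $P$ is also a right
$\cH$-comodule algebra and the two coactions commute, that is, if
$P\to\cH^\cop\ot_NP$ is $\cL$-colinear.
\end{rem}

\begin{lem}\label{lem:coinv}
Let $N\subseteq P$ be a left faithfully flat left $\cL$-Galois extension and $V$ a
right $N$-module. Then $v\mapsto v\ot1$ is a bijection $V\to{}^{\co\cL}(V\ot_NP)$.
\end{lem}

\begin{proof}
The bijection $V\ot_NP\ot_NP\to\cL\ot_B(V\ot_NP)$ induced by $\can$ sends
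$v\ot p\ot1$ to $\delta(v\ot p)$ and $v\ot1\ot p$ to $1\ot(v\ot p)$. Now apply
Lemma~\ref{lem:descent}.
\end{proof}

The next lemma takes the place of Chemla's theorem. Its diagram is used in
\cite[Lemma 3.22]{HS25} for the opposite implication.

\begin{lem}\label{lem:regular}
If $\cL$ is an anti-left Hopf algebroid and $N\subseteq P$ is a left faithfully
flat left $\cL$-Galois extension, then $P$ is a regular comodule.
\end{lem}

\begin{proof}
We have $\can(pb\ot q)=p_{(-1)}s(b)\ot p_{(0)}q$. So $\can$ can be tensored with
$\cL$ over this action of $B$, which gives the bijection
$(p\ot X)\ot q\mapsto(p_{(-1)}\ot X)\ot p_{(0)}q$ on the left of the square
\[
\begin{tikzcd}[column sep=large]
 (P\ot_B\cL)\ot_NP \arrow[r,"\phi\ot P"]\arrow[d,"\cong"']
   & \cL\ot_BP\ot_NP \arrow[d,"\cL\ot\can"]\\
 (\cL\ot_s\cL)\ot_BP \arrow[r,"\mu\ot P"]
   & \cL\ot_B\cL\ot_BP .
\end{tikzcd}
\]
Both paths send $(p\ot X)\ot q$ to $p_{(-2)}X\ot p_{(-1)}\ot p_{(0)}q$. Hence
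$\phi\ot_NP$ is bijective, and by faithful flatness so is $\phi$.
\end{proof}

\section{Hopf BiGalois extensions}\label{sec:bigalois}

From now on $\cL$ is an anti-left Hopf algebroid over $B$, and $N\subseteq P$ is a
left faithfully flat left $\cL$-Galois extension. We put
\[
 T=P\ot_BP,\qquad E={}^{\co\cL}T .
\]
Multiplication on the outer sides makes $T$ a $P$-bimodule and $E$ an
$N$-subbimodule.

\subsection{The coinvariants of the tensor square}

\begin{prop}\label{prop:key}
The $B$-bimodule maps
\[
 g\colon E\ot_NP\to T,\quad x\ot p\mapsto xp,
 \qquad
 f\colon P\ot_NE\to T,\quad p\ot x\mapsto px
\]
are bijective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:regular} we have the bijection
\[
 \theta=(\phi\ot_BP)\circ(P\ot_B\can)\colon\ T\ot_NP\to\cL\ot_BT,\qquad
 w\ot r\mapsto w_{(-1)}\ot w_{(0)}r .
\]
By coassociativity it is colinear for the coactions $\delta\ot_NP$ on its source
and $\Delta\ot_BT$ on its target. The coinvariants of the source are $E\ot_NP$,
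because $E$ is the kernel of the right $N$-linear map $w\mapsto\delta(w)-1\ot w$
and $P$ is flat. The coinvariants of the target are $1\ot T\cong T$: if
$\Delta(X)\ot w=1\ot X\ot w$, then applying $\varepsilon$ to the middle factor gives
$X\ot w=1\ot\varepsilon(X)w$. Since $\theta(x\ot r)=1\ot xr$ for $x\in E$, the map
$g$ is bijective.

On $P\ot_NE\ot_NP$ we have
\[
 \theta\circ(f\ot_NP)=(\can\ot_BP)\circ(P\ot_Ng),
\]
as both sides send $p\ot x\ot r$ to $p_{(-1)}\ot p_{(0)}xr$. Hence $f\ot_NP$ is
bijective, and by faithful flatness so is $f$.
\end{proof}

We may regard $E\ot_NP$ and $P\ot_NE$ as subspaces of $T\ot_NP$ and $P\ot_NT$,
since $g$ and $f$ factor through these spaces. On these subspaces $\theta=1\ot g$
and $\can\ot_BP=\delta\circ f$, respectively. Applying $\theta^{-1}$ to
$1\ot p\ot1$, and $\can^{-1}\ot_BP$ to $\delta(1\ot p)=p_{(-1)}\ot1\ot p_{(0)}$, we
therefore find
\begin{equation}\label{eq:inverses}
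\begin{aligned}
 g^{-1}(p\ot1)&=(p_{[0]}\ot\tone{p_{[1]}})\ot\ttwo{p_{[1]}},\\
 f^{-1}(1\ot p)&=\tone{p_{(-1)}}\ot(\ttwo{p_{(-1)}}\ot p_{(0)}).
\end{aligned}
\end{equation}

Let $T_d=T\ot_P\dots\ot_PT$, with $d$ factors. We identify it with the comodule
$P\ot_B\dots\ot_BP$, with $d+1$ factors. In particular $T_0=P$ and $T_1=T$.

\begin{lem}\label{lem:powers}
For $d\geq1$, the map
\[
 j_d\colon E^{\ot_Nd}\to T_d,\qquad
 x_1\ot\dots\ot x_d\mapsto x_1\ot_P\dots\ot_Px_d,
\]
is a bijection onto ${}^{\co\cL}T_d$, and the map
$g_d\colon E^{\ot_Nd}\ot_NP\to T_d$, $v\ot r\mapsto j_d(v)r$, is a colinear bijection.
\end{lem}

\begin{proof}
The natural map $E\ot_NT_{d-1}\to T\ot_PT_{d-1}$ is $g\ot_PT_{d-1}$, so $g_d$ is
bijective by induction. The values of $j_d$ are coinvariant, because the
multiplication of $P$ is colinear. Hence $g_d$ is colinear, and by
Lemma~\ref{lem:coinv} its restriction to coinvariants is $j_d$.
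\end{proof}

\subsection{Ehresmann algebroids}

\begin{thm}\label{thm:main}
Let $\cL$ be an anti-left Hopf algebroid over $B$, and let $N\subseteq P$ be a left
faithfully flat left $\cL$-Galois extension. Put $R=R(P,\cL)={}^{\co\cL}(P\ot_BP)$.
\begin{enumerate}
\item $R$ is a Hopf algebroid over $\ol N$, with source $\ol n\mapsto1\ot n$, target
$n\mapsto n\ot1$, and
\begin{align*}
 (p\ot q)(p'\ot q')&=pp'\ot q'q,\qquad\varepsilon(p\ot q)=pq,\\
 \Delta(p\ot q)&=(\ttwo{p_{[1]}}\ot q)\ot(p_{[0]}\ot\tone{p_{[1]}})\\
 &=(\ttwo{q_{(-1)}}\ot q_{(0)})\ot(p\ot\tone{q_{(-1)}}).
\end{align*}
\item $P$ is an $\cL$-$R$-bicomodule algebra and a regular right $R$-comodule. The
right coaction and its reverse are
\[
 p\mapsto\ttwo{p_{[1]}}\ot(p_{[0]}\ot\tone{p_{[1]}}),\qquad
 p\mapsto(\ttwo{p_{(-1)}}\ot p_{(0)})\ot\tone{p_{(-1)}}.
\]
\item $P$ is an anti-right $R$-Galois extension of $C=P^{\co R}$. We have
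$P\ot_CP=P\ot_BP$, and the translation map is the inclusion of $R$. If $P$ is
faithfully flat as a left or as a right $B$-module, then $C=B$.
\item Suppose that $P$ is an $\cL$-$\cH$-bicomodule algebra for an
$\ol N$-bialgebroid $\cH$. Then there is a unique bialgebroid map $F\colon R\to\cH$
carrying the coaction of $R$ to that of $\cH$. It is an isomorphism if and only if
$P$ is anti-right $\cH$-Galois over $B$, in the sense that
\[
 P\ot_BP\to P\diamond_{\ol N}\cH,\qquad p\ot q\mapsto p_{(0)}q\ot p_{(1)},
\]
is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark~\ref{rem:cop} we may prove the coopposite statements, in which the tensor
factors keep their natural order. So we make $E$ a Hopf algebroid over $N$ that
coacts on $P$ from the left, and set $R=E^\cop$. Within the proof, the symbols
$s,t,\Delta,\varepsilon,\lambda,\mu,\phi$ refer to $E$, and $j=j_2$.

\smallskip
\emph{The algebra.} An element $m\in{}^{\co\cL}T_d$ commutes with $B$, so it defines
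a $P$-bimodule map
\[
 T\to T_d,\qquad p\ot q\mapsto(p\ot q)\la m:=pmq .
\]
This map is colinear, since $\delta(pmq)=p_{(-1)}q_{(-1)}\ot p_{(0)}mq_{(0)}$. Hence
$x\la m$ is coinvariant for $x\in E$. Clearly $(x\la y)\la m=x\la(y\la m)$ for
$x,y\in E$, so $E$ is an algebra with product $xy=x\la y$ and unit $1\ot1$. Put
$s(n)=n\ot1$ and $t(n)=1\ot n$. For $x=p\ot q\in E$ we get
\begin{equation}\label{eq:actions}
 s(n)t(n')x=nxn',\qquad xs(n)=pn\ot q,\qquad xt(n)=p\ot nq .
\end{equation}
Thus $s$ and $t$ are an algebra map and an anti-algebra map with commuting images,
and \eqref{eq:bimod} is the given $N$-bimodule structure of $E$. Put
$\varepsilon(x)=x\la1_P=pq\in N$. Then $\varepsilon(xy)=x\la\varepsilon(y)$ and
$\varepsilon(s(n))=\varepsilon(t(n))=n$, which gives the axioms relating counit and
product.

\smallskip
\emph{The coring and the coaction.} For $x=p\ot q\in E$, the element
$p\ot1\ot q=x\la(1\ot1\ot1)$ is coinvariant. By Lemma~\ref{lem:powers} we can define
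$\Delta\colon E\to E\ot_NE$ and $\rho\colon P\to E\ot_NP$ by
\begin{equation}\label{eq:def}
 j\bigl(\Delta(p\ot q)\bigr)=p\ot1\ot q,\qquad g\bigl(\rho(p)\bigr)=p\ot1 .
\end{equation}
The maps $\Delta$ and $\varepsilon$ are $N$-bilinear, and $\rho$ is left $N$-linear and
$\cL$-colinear. Under the injections $j_d$ and $g_d$, applying $\Delta$ to the
$i$-th factor $E$ inserts a $1$ between the $i$-th and the $(i+1)$-st factor $P$,
applying $\varepsilon$ multiplies these two factors, and applying $\rho$ to the final
factor $P$ appends a $1$. So both iterates of $\Delta$ send $p\ot q$ to
$p\ot1\ot1\ot q$, both $(\Delta\ot P)\rho$ and $(E\ot\rho)\rho$ send $p$ to
$p\ot1\ot1$, and the counit laws hold. Thus $E$ is an $N$-coring and $\rho$ is a
coaction commuting with that of $\cL$. We write $\rho(p)=p_{\{-1\}}\ot p_{\{0\}}$.

\smallskip
\emph{Multiplicativity.} For $x,y,z\in E$ and $p,r\in P$ we have
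\begin{align}
 j(x_{(1)}y\ot x_{(2)}z)&=x\la j(y\ot z),\label{eq:I}\\
 g(p_{\{-1\}}y\ot p_{\{0\}}r)&=p\,g(y\ot r).\label{eq:II}
\end{align}
For \eqref{eq:I}, apply to the first equation in \eqref{eq:def} the $P$-bimodule
endomorphism $(-\la y)\ot_P(-\la z)$ of $T_2$, which sends $1\ot1\ot1$ to $j(y\ot z)$.
For \eqref{eq:II}, apply the $P$-bimodule map $-\la y$ to the second equation in
\eqref{eq:def} and multiply by $r$ on the right.

The right hand sides depend only on $y\ot z\in E\ot_NE$ and $y\ot r\in E\ot_NP$.
Since $t(n)\ot1=1\ot s(n)$ in the first space and $t(n)\ot1=1\ot n$ in the second,
$\Delta$ and $\rho$ take values in the Takeuchi products. Substituting
$y\ot z=\Delta(x')$ and $y\ot r=\rho(p')$ gives
\[
 j\bigl(\Delta(x)\Delta(x')\bigr)=(xx')\la(1\ot1\ot1),\qquad
 g\bigl(\rho(p)\rho(p')\bigr)=pp'\ot1 .
\]
So $\Delta$ and $\rho$ are multiplicative, and they are clearly unital. Thus $E$ is a
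bialgebroid and $P$ is a left $E$-comodule algebra.

\smallskip
\emph{The Galois property and regularity.} By \eqref{eq:def}, the coinvariants of
$\rho$ are $C=\{p\in P\mid p\ot1=1\ot p\text{ in }T\}$. This contains the image of
$B$, and its defining equation shows $P\ot_CP=T$. If $P$ is faithfully flat over $B$
on one side, then $C=B$ by Lemma~\ref{lem:descent} with $V=A=B$, or by its mirror
image. Again by \eqref{eq:def}, the Galois map $p\ot q\mapsto\rho(p)q$ is $g^{-1}$.
So it is bijective, with translation map $x\mapsto g(x\ot1)=x$.

For $r=1$, equation \eqref{eq:II} says $g\circ\phi=f$. Hence $P$ is a regular
$E$-comodule, and the reverse of $\rho$ is $p\mapsto f^{-1}(1\ot p)$. This is a
coaction by the mirror image of the argument for $\rho$.

\smallskip
\emph{The Hopf conditions.} By \eqref{eq:actions}, $g$ turns right multiplication by
$s(n)$ and by $t(n)$ on $E$ into the operations $p\ot q\mapsto pn\ot q$ and
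$p\ot q\mapsto p\ot nq$ on $T$. Tensoring $g$ with $E$ over these two actions gives
bijections
\begin{align*}
 (E\ot_sE)\ot_NP&\to(P\ot_NE)\ot_BP,&(x\ot y)\ot r&\mapsto(p\ot y)\ot qr,\\
 (E\ot_tE)\ot_NP&\to P\ot_B(E\ot_NP),&(x\ot y)\ot r&\mapsto p\ot(y\ot qr),
\end{align*}
where $x=p\ot q$. Follow the first by $f\ot_BP$ and the second by $P\ot_Bg$. We obtain
bijections onto $T_2$ that send $(x\ot y)\ot r$ to $py\ot qr$ and to $p\ot yqr$. By
\eqref{eq:I} these are $g_2\circ(\mu\ot_NP)$ and $g_2\circ(\lambda\ot_NP)$. By faithful
flatness, $\mu$ and $\lambda$ are bijective.

\smallskip
\emph{The formulas.} Those in (2) are the flips of \eqref{eq:inverses}. The injection
$j$ factors through $T\ot_NT$, so $\Delta$ can be computed in that space. It also
factors through each of the bijections $g\ot_BP\colon E\ot_NT\to T_2$ and
$P\ot_Bf\colon T\ot_NE\to T_2$. Therefore \eqref{eq:def} gives
\[
 \Delta(p\ot q)=g^{-1}(p\ot1)\ot q=p\ot f^{-1}(1\ot q)\quad\text{in }T\ot_NT .
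\]
Inserting \eqref{eq:inverses} and flipping yields the formulas in (1). This completes
the proof of (1)--(3).

\smallskip
\emph{The universal property.} We first note:
\begin{itemize}
\item[$(*)$] a right $N$-linear map $h\colon E\to V$ is determined by
$(h\ot P)\circ\rho$.
\end{itemize}
Indeed, $\rho(P)=g^{-1}(P\ot1)$ generates the right $P$-module $E\ot_NP$, and the
functor $-\ot_NP$ is faithful.

Let $\cK=\cH^\cop$, and let $\rho'\colon P\to\cK\ot_NP$ be the given coaction. It is
multiplicative and $\cL$-colinear, and in particular $\rho'(b)=1\ot b$. So the Galois
map $c\colon T\to\cK\ot_NP$, $p\ot q\mapsto\rho'(p)q$, is well defined and
$\cL$-colinear. By Lemma~\ref{lem:coinv} there is an $N$-bimodule map
$F\colon E\to\cK$ with $c(x)=F(x)\ot1$ for $x\in E$. Since $c$ is right $P$-linear,
\[
 F\ot_NP=c\circ g .
\]
Hence $F$ is bijective if and only if $c$ is. Moreover $(F\ot P)\rho=\rho'$, and by
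$(*)$ this equation determines $F$.

It remains to see that $F$ is a bialgebroid map. We have $F(1)=1$, so by bilinearity
$F$ preserves source and target. The rest follows from $(*)$. The maps
$h=\Delta_\cK F$ and $h=(F\ot F)\Delta$ both give $(\cK\ot\rho')\rho'$. The maps
$h=\varepsilon_\cK F$ and $h=\varepsilon$ both give the identity of $P$. Finally, for
fixed $y\in E$, the maps $x\mapsto F(xy)$ and $x\mapsto F(x)F(y)$ agree because, by
\eqref{eq:II},
\[
 F(p_{\{-1\}}y)\ot p_{\{0\}}=c(py)=\rho'(p)\,c(y)=F(p_{\{-1\}})F(y)\ot p_{\{0\}}.
 \qedhere
\]
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem 4.4]{HS25}. There $\cL$ is a Hopf
algebroid that is faithfully flat as a left module over $B$ and $\ol B$, and the
regularity in (2) and the Hopf conditions in (1) are obtained when $P$ is also right
faithfully flat over $N$.

In (4) the Galois map is taken over $B$, as it is in the proof given in \cite{HS25}.
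It would not be enough for $P$ to be Galois over its $\cH$-coinvariants. For instance,
let $B=N=\cH=k$ and let $P=\cL$ be the algebra of a nontrivial group. Then $P$ is
$\cH$-Galois over itself, but $F=\varepsilon$ is not injective.
\end{rem}

\subsection{BiGalois extensions}

\begin{defi}
Let $\cL$ and $\cH$ be Hopf algebroids over $B$ and $\ol N$. An $\cL$-$\cH$-biGalois
extension is an $\cL$-$\cH$-bicomodule algebra $P$ for which $N\subseteq P$ is left
$\cL$-Galois and $B\subseteq P$ is anti-right $\cH$-Galois.
\end{defi}

We now recover \cite[Theorem 4.11]{HS25}, again with no flatness condition on $\cL$.
The assertions on faithful flatness follow from $f$ and $g$ in the same way as there.

\begin{thm}\label{thm:bigalois}
Let $\cL$ be a Hopf algebroid over $B$ and $N\subseteq P$ a left faithfully flat left
$\cL$-Galois extension. Assume that $P$ is faithfully flat over $B$ on at least one
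side. Then $P$ is an $\cL$-$R(P,\cL)$-biGalois extension. For every
$\cL$-$\cH$-biGalois structure on $P$ with the same left coaction, there is a unique
isomorphism $R(P,\cL)\cong\cH$ compatible with the right coactions.

Assume in addition that $P$ is right faithfully flat over $N$.
\begin{enumerate}
\item If $P$ is left faithfully flat over $B$, then $R(P,\cL)$ is faithfully flat over
$N$ on both sides.
\item If $P$ is right faithfully flat over $B$, then $R(P,\cL)$ is faithfully flat over
$\ol N$ on both sides.
\end{enumerate}
\end{thm}

\begin{proof}
The first paragraph is contained in Theorem~\ref{thm:main}. In (1) and (2), the
algebras $N$ and $\ol N$ act through the source and the target of $E$, respectively.
Let $V$ be a right and $W$ a left $N$-module. By \eqref{eq:actions}, $g$ induces
natural isomorphisms
\begin{align*}
 (V\ot_NE)\ot_NP&\cong(V\ot_NP)\ot_BP,&
 (E\ot_sW)\ot_NP&\cong(P\ot_NW)\ot_BP,\\
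\intertext{and $f$ induces natural isomorphisms}
 P\ot_N(E\ot_NW)&\cong P\ot_B(P\ot_NW),&
 P\ot_N(E\ot_tV)&\cong P\ot_B(V\ot_NP).
\end{align*}
The right hand sides of the first pair are faithfully exact functors of $V$ and $W$
in case (1), and those of the second pair are so in case (2). Since $-\ot_NP$ and
$P\ot_N-$ are faithfully exact, so are $-\ot_NE$ and $E\ot_s-$ in case (1), and
$E\ot_N-$ and $E\ot_t-$ in case (2).
\end{proof}

\end{document}
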